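# A short proof of Kudryavtsev's theorem on recovering derivatives of functions of mixed smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kudryavtsev estimated how well a derivative $\partial^\lambda f$ can be recovered in $L_q(D)$ from $n$ values of a function in a Nikol'skii–Besov class of mixed smoothness, for a wide class of bounded domains $D$. We give short, self-contained proofs of his upper and lower bounds for all his parameters and domains. The upper bound rests on one integration by parts. The logarithmic exponents we obtain are never worse than his and are sometimes better.

## 1. Results

### Setting

Let $D\subset\mathbb R^d$ be bounded, open and nonempty. Let $1\le p<\infty$, $1\le q,\theta\le\infty$, $\alpha\in(0,\infty)^d$ and $\lambda\in\mathbb N_0^d$. Assume throughout that
$$\alpha_j>1/p,\qquad \gamma_j:=\alpha_j-\lambda_j-(1/p-1/q)_+>0\qquad(1\le j\le d).$$
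Put $m=\min_j\gamma_j$, and number the coordinates so that $\gamma_j=m$ exactly for $j\le\kappa$.

For $k\in\mathbb N_0^d$ write $|k|=\sum k_j$ and $2^{-k}=(2^{-k_1},\dots,2^{-k_d})$. Juxtaposed vectors are multiplied coordinatewise, and $k\cdot\alpha$ is the scalar product. The constants in $C$, $\lesssim$ and $\asymp$ depend only on $D$ and the parameters above.

Let $l_j=\lfloor\alpha_j\rfloor+1$ and $\Delta_h^lg(y)=\sum_{i=0}^l(-1)^{l-i}\binom li g(y+ih)$. For $J\subset\{1,\dots,d\}$, let $\Delta_h^J$ apply $\Delta_{h_j}^{l_j}$ in each variable $j\in J$. We set $\Delta^J_hf(y)=0$ unless the closed box spanned by the points of this difference lies in $D$. For $f\in L_p(D)$, define the averaged moduli and the seminorm
$$\Omega_J(f,t)=\Big(\prod_{j\in J}\frac1{2t_j}\int_{|h_j|\le t_j,\ j\in J}\|\Delta_h^Jf\|_p^p\,dh\Big)^{1/p},$$
$$[f]=\max_{J\ne\emptyset}\Big\|\,\Omega_J(f,t)\prod_{j\in J}t_j^{-\alpha_j}\Big\|_{L_\theta((0,\infty)^J,\ \prod dt_j/t_j)}.$$
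Kudryavtsev's class $(\mathcal S^\alpha_{p,\theta}\mathcal B)'(D)$ is $\{f:[f]\le1\}$. It places no bound on $\|f\|_p$.

The upper bound needs the following condition.

> **(D)** For some $\delta>0$, every point of $D$ is a vertex of a closed axis-parallel cube of side $\delta$ contained in $D$.

Kudryavtsev assumes that $D$ is a finite union of open sets $U_i$ with $U_i+\sigma^i\delta^i(0,1)^d\subset D$, where $\sigma^i\in\{\pm1\}^d$ and $\delta^i\in(0,\infty)^d$. This implies (D) for any $\delta<\min_{i,j}\delta^i_j$, because $x\in U_i$ gives $x-\varepsilon\sigma^i\in U_i$ for all small $\varepsilon>0$.

**Theorem 1.** *Assume (D). Every $f\in L_p(D)$ with $[f]<\infty$ has a continuous representative, and $\partial^\lambda f\in L_q(D)$. For all large $n$ there are $x^1,\dots,x^n\in D$ and $g_1,\dots,g_n\in L_\infty(D)$ such that, for all such $f$,*
$$\Big\|\partial^\lambda f-\sum_{i=1}^nf(x^i)g_i\Big\|_{L_q(D)}\lesssim n^{-m}(\log n)^{(\kappa-1)(m+1-1/\theta)}\,[f].$$

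**Theorem 2.** *For any $n\ge2$ points of $D$ there is a nonzero $f\in C_c^\infty(D)$ that vanishes at them and satisfies*
$$\|\partial^\lambda f\|_q\gtrsim n^{-m}(\log n)^{(\kappa-1)\tau}\,(\|f\|_p+[f]),$$
*where one may take*

- (a) $\tau=m+1/2-1/\theta$ *if* $q\le p$;
- (b) $\tau=m-(1/\theta-1/2)_+$ *if* $2\le p<q$;
- (c) $\tau=(1/q-1/\theta)_+$ *if* $p<q$.

Since $f$ and $-f$ have the same samples, Theorem 2 bounds from below the error of every recovery method, linear or not. For $\kappa=1$ the two theorems give the exact order $n^{-m}$.

### Previous results

The best previous bounds I know in this generality are Kudryavtsev's [1]. His main result is the upper bound [1, Theorem 2.2.7], and the lower bound is [1, Theorem 3.4.3]. All the bounds have the form $n^{-m}(\log n)^{(\kappa-1)\tau}$, with these values of $\tau$.

| Bound | In [1] | Here |
|---|---|---|
| upper | $m+1-1/\max(p,\theta)$ | $m+1-1/\theta$ |
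| lower, $q\le p$ | $m+1/\max(2,q)-1/\min(p,\theta)$ | $m+1/2-1/\theta$ |
| lower, $2\le p<q$ | $m-(1/\theta-1/p)_+$ | $m-(1/\theta-1/2)_+$ |
| lower, $p<\min(2,q)$ | $(1/\max(2,q)-1/\theta)_+$ | $(1/q-1/\theta)_+$ |

The lower bounds in [1] require $1<q<\infty$. Formula (3.4.17) there has a misplaced bracket; the table follows Lemma 3.4.1 of [1], from which that formula is deduced.

Kudryavtsev had earlier treated derivatives on the cube [2]. For $\lambda=0$ on the cube or torus, sparse-grid recovery goes back to Smolyak [4] and was developed by Temlyakov [5], Sickel and Ullrich [6], Dũng [7, 8] and others. In that setting the exponent $m+1-1/\theta$ is familiar, and smaller exponents are known for some parameters. For recent work on the best power of the logarithm, see [9]. I do not claim that the exponents above are optimal, or that they are new on the cube.

### What is new

The contribution is the proof. The upper bound in [1] uses spline refinement operators, a calculus of tensor products of local projections, Whitney-type and embedding inequalities from earlier papers such as [2], and an extension theorem [3]. The spline approach on the cube [7, 8] first establishes a representation theorem with equivalent discrete norms.

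Here all of this is replaced by identity (2) below. It writes a test function with vanishing moments as an average of differences. The identity is local, applies one variable at a time, and produces the averaged moduli directly. A telescoping sum then gives both the continuity of $f$ and the sampling estimate.

The lower bound in [1] uses smooth wavelets, a Littlewood–Paley theorem and estimates for widths of finite-dimensional balls. Here it uses Bessel's inequality and the trace of a projection. Neither of our proofs relies on anything beyond textbook analysis and probability.

Several ideas are borrowed.

- The sparse-grid summation is Smolyak's, with the weights of Telyakovskii and Temlyakov (see [5, 8]). Quasi-interpolants are used for it in [1, 7].
- One-sided kernels and representations through differences belong to the tradition of [10].
- Removing a term $g(y+i\xi)$ by a directional derivative is a classical device for functional equations.
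- Bumps in empty boxes go back to Bakhvalov, and testing against Haar functions of equal volume goes back to Roth [11]. Trace and Gaussian averaging arguments are standard in the theory of widths.

## 2. Proof of Theorem 1

### 2.1. Preparation

Since $D$ is bounded, we may assume $q\ge p$. Put $L=\max l_j$ and $b=3L+3$. Let $\mathcal P$ be the univariate polynomials of degree less than $L$.

Dilations and coordinate reflections change the quantities in the theorem only by constant factors. After a dilation, (D) says that the $2^d$ open sets
$$U_\sigma=\{x:x+\sigma[0,2b]^d\subset D\},\qquad\sigma\in\{\pm1\}^d,$$
cover $D$. It suffices to recover $\partial^\lambda f$ on each $U_\sigma$ from samples in $D$. Indeed, we can then partition $D$ into measurable subsets of the $U_\sigma$ and spend $\lfloor n/2^d\rfloor$ samples on each. By reflection, we need only treat $U=U_{(1,\dots,1)}$.

Extend $f$ by zero outside $D$. For $s\in\mathbb N_0^d$ put $J(s)=\{j:s_j\ge1\}$ and
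$$F_s(y)=\Big(\int_{[0,1]^d}|\Delta^{J(s)}_{2^{-s}\xi}f(y)|^p\,d\xi\Big)^{1/p},\qquad\omega_s=2^{s\cdot\alpha}\|F_s\|_p .$$
Thus $\omega_0=\|f\|_p$. For $s\neq0$ we have $\|F_s\|_p\le4^d\,\Omega_{J(s)}(f,t)$ whenever $2^{-s_j}\le t_j<2^{1-s_j}$ for all $j\in J(s)$. Integrating over these boxes, which are disjoint for fixed $J(s)$, gives
$$\|(\omega_s)_{s\ne0}\|_{\ell_\theta}\lesssim[f].\tag{1}$$

### 2.2. Vanishing moments give differences

An *atom of level* $s\in\mathbb N_0$ *on an interval* $I$ is a smooth function $a$ supported in $I$, where $|I|\le b2^{-s}$ and $|a|\le2^s$. If $s\ge1$, we also require $\int aP=0$ for all $P\in\mathcal P$.

**Lemma 1.** *Let $a_j$ be an atom of level $s_j$ on $I_j$, and let $R=\prod_j I_j$. If $R+[0,L]^d\subset D$, then*
$$\Big|\int f(y)\prod_ja_j(y_j)\,dy\Big|\lesssim2^{|s|/p}\|F_s\|_{L_p(R)}.$$

*Proof.* First work in one variable. Let $a$ be an atom of level $s\ge1$ on $I$, and let $1\le l\le L$. By the moment conditions, the $l$-fold primitive
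$$\chi(y)=\int_{-\infty}^y\frac{(y-t)^{l-1}}{(l-1)!}\,a(t)\,dt$$
is supported in $I$. It satisfies $|\chi^{(i)}|\lesssim2^s2^{-s(l-i)}$ for $0\le i\le l$. Fix $\rho\in C_c^\infty(0,1)$ with $\int\rho=1$, and set
$$w(y,\xi)=\prod_{i=1}^l\Big(\partial_y-\frac{2^s}{i}\,\partial_\xi\Big)\big[\chi(y)\rho(\xi)\big].$$
Then $w$ is supported in $I\times[0,1]$, $|w|\lesssim2^s$, and $\int w(y,\xi)\,d\xi=\chi^{(l)}(y)=a(y)$.

For smooth $g$, the $i$-th factor in the product annihilates $g(y+i2^{-s}\xi)$. Integration by parts therefore gives
$$\iint w(y,\xi)\,g(y+i2^{-s}\xi)\,dy\,d\xi=0\qquad(1\le i\le l).$$
So when $w$ is integrated against $\Delta^l_{2^{-s}\xi}g(y)$, only the term $(-1)^lg(y)$ survives:
$$\int a(y)g(y)\,dy=(-1)^l\iint w(y,\xi)\,\Delta^l_{2^{-s}\xi}g(y)\,dy\,d\xi.\tag{2}$$
By density, (2) holds for all $g\in L_1(\mathbb R)$.

Apply (2) with $l=l_j$ in each variable $j\in J(s)$, and use $|a_j|\le1$ in the other variables. All the differences that arise span boxes inside $D$. Hence the integral in the lemma is at most
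$$C2^{|s|}\int_R\int_{[0,1]^d}|\Delta^{J(s)}_{2^{-s}\xi}f(y)|\,d\xi\,dy$$
in absolute value. Since $|R|\lesssim2^{-|s|}$, Hölder's inequality finishes the proof. ∎

### 2.3. Point values

One kernel will serve for both smoothing and sampling. Take $\eta\in C_c^\infty(0,2)$ whose integer translates sum to $1$. Let $\pi_0,\dots,\pi_{L-1}$ be the Lagrange basis polynomials for the nodes $0,\dots,L-1$. Put
$$\phi(t)=\sum_{i=0}^{L-1}\eta(t-i)\,\pi_i(i-t),\qquad\text{so that }\phi\in C_c^\infty(0,L+1).$$
For $P\in\mathcal P$,
$$\sum_{\nu\in\mathbb Z}P(\nu)\phi(\nu-x)=\sum_{\nu\in\mathbb Z}\eta(\nu-x)\sum_iP(\nu+i)\pi_i(x-\nu)=P(x).\tag{3}$$
Apply (3) to $P(\cdot+u)$ at $x=-u$ and integrate over $u\in[0,1]$. This gives $\int P\phi=P(0)$. With $\phi_s(y)=2^s\phi(2^sy)$, it follows that
$$\int P(y)\phi_s(y-z)\,dy=P(z)\qquad(P\in\mathcal P).\tag{4}$$

A *stencil of level* $k\in\mathbb N_0$ *at* $x\in\mathbb R$ is a finite sum of point masses $\mu=\sum c_z\delta_z$, with $\sum|c_z|\le1$ and all nodes $z$ in $x+2^{-k}[0,2L+2]$. If $k\ge1$, we also require $\mu$ to annihilate $\mathcal P$.

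**Lemma 2.** *The function $f$ has a continuous representative on $D$. If $x\in U$, $k\in\mathbb N_0^d$, and $\mu_j$ is a stencil of level $k_j$ at $x_j$ for each $j$, then*
$$\Big|\int f\,d(\mu_1\otimes\dots\otimes\mu_d)\Big|\lesssim\sum_{s\ge k}2^{|s|/p}\|F_s\|_{L_p(x+2^{-k}[0,b]^d)}.$$

*Proof.* For a single stencil of level $k$ at $x\in\mathbb R$, define
$$v_k=\sum_zc_z\,\phi_k(\cdot-z),\qquad v_s=\sum_zc_z\,(\phi_s-\phi_{s-1})(\cdot-z)\quad(s>k).$$
By (4), $v_k$ is a bounded multiple of an atom of level $k$. Also by (4), each $(\phi_s-\phi_{s-1})(\cdot-z)$ is a bounded multiple of an atom of level $s$. The intervals of all these atoms can be taken inside $x+2^{-k}[0,b]$.

Let $v^j_{s_j}$ be these functions for $\mu_j$, and put $T_s=\int f(y)\prod_jv^j_{s_j}(y_j)\,dy$. Since $x\in U$, Lemma 1 gives
$$|T_s|\lesssim2^{|s|/p}\|F_s\|_{L_p(x+2^{-k}[0,b]^d)}.\tag{5}$$
Consider the mollifications $f_S(z)=\int f(y)\prod_j\phi_S(y_j-z_j)\,dy$. For integers $S\ge\max k_j$, telescoping in each variable gives
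$$\int f_S\,d(\mu_1\otimes\dots\otimes\mu_d)=\sum_{k\le s\le(S,\dots,S)}T_s.\tag{6}$$

First take $k=0$ and $\mu_j=\delta_{x_j}$. The left side of (6) is then $f_S(x)$. By (5), $|T_s|\lesssim2^{|s|/p-s\cdot\alpha}\omega_s$, which is summable by (1) and $\alpha_j>1/p$. So the continuous functions $f_S$ converge uniformly on $U$. They also converge to $f$ in $L_1$. Hence $f$ has a continuous representative on $U$, likewise on every $U_\sigma$, and therefore on $D$.

For this representative, $f_S\to f$ at every point of $D$. For general stencils, let $S\to\infty$ in (6) and use (5). ∎

### 2.4. The algorithm

In one variable, put
$$Q_kg(x)=\sum_{\nu\in\mathbb Z}g(2^{-k}\nu)\,\phi(\nu-2^kx)\quad(k\ge0),\qquad Q_{-1}=0.$$
For $k\in\mathbb N_0^d$ let $B_k=\bigotimes_j(Q_{k_j}-Q_{k_j-1})$. On $U$, the function $B_kf$ is smooth and depends linearly on the values of $f$ at the $O(2^{|k|})$ points of $D\cap2^{-k}\mathbb Z^d$.

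By (3), $Q_0,Q_1,\dots$ all reproduce $\mathcal P$. So the functional
$$g\mapsto\big((Q_{k_j}-Q_{k_j-1})g\big)^{(\lambda_j)}(x_j)$$
is $C2^{k_j\lambda_j}$ times a stencil of level $k_j$ at $x_j$. Lemma 2 yields
$$|\partial^\lambda B_kf(x)|\lesssim2^{k\cdot\lambda}\sum_{s\ge k}2^{|s|/p}\|F_s\|_{L_p(x+2^{-k}[0,b]^d)}\qquad(x\in U).$$

For any box $W$, the function $x\mapsto\|F\|_{L_p(x+W)}$ is bounded by $\|F\|_p$, and its $L_p$ norm is $|W|^{1/p}\|F\|_p$ by Fubini's theorem. Since $q\ge p$, its $L_q$ norm is at most $|W|^{1/q}\|F\|_p$. Taking $L_q$ norms above and writing $s=k+i$, we get
$$E_k:=2^{k\cdot\gamma}\|\partial^\lambda B_kf\|_{L_q(U)}\lesssim\sum_{i\in\mathbb N_0^d}2^{|i|/p-i\cdot\alpha}\,\omega_{k+i}.$$
The coefficients on the right are summable, and $\omega_0$ occurs only when $k=0$. By (1) and Minkowski's inequality,
$$E_0<\infty,\qquad\|(E_k)_{k\ne0}\|_{\ell_\theta}\lesssim[f].\tag{7}$$

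Since all $\gamma_j>0$, the series $\sum_k\partial^\lambda B_kf$ converges absolutely in $L_q(U)$. Moreover,
$$\sum_{k\le(K,\dots,K)}B_kf=Q_K^{\otimes d}f\longrightarrow f$$
locally uniformly on $U$, because $f$ is continuous and $Q_K1=1$. So the sum of that series is the distributional derivative $\partial^\lambda f$, which therefore lies in $L_q(U)$.

It remains to truncate the series. Choose $\varepsilon>0$ with $\gamma_j\ge m(1+\varepsilon)+\varepsilon$ for all $j>\kappa$. Write $k''=(k_{\kappa+1},\dots,k_d)$ and $\langle k\rangle=|k|+\varepsilon|k''|$. For $r\in\mathbb N$, the algorithm is
$$A_rf=\sum_{\langle k\rangle\le r}\partial^\lambda B_kf .$$
In the shell $i-1<\langle k\rangle\le i$, where $i\in\mathbb N_0$, each value of $k''$ occurs at most $(i+1)^{\kappa-1}$ times, and
$$|k|\le i-\varepsilon|k''|,\qquad k\cdot\gamma\ge m(i-1)+\varepsilon|k''|.$$
Let $1/\theta'=1-1/\theta$. Summing first over $k''$ and then over $i$ gives
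$$\sum_{\langle k\rangle\le r}2^{|k|}\lesssim2^rr^{\kappa-1},\qquad\big\|(2^{-k\cdot\gamma})_{\langle k\rangle>r}\big\|_{\ell_{\theta'}}\lesssim2^{-mr}r^{(\kappa-1)/\theta'}.$$
Thus $A_r$ uses at most $C2^rr^{\kappa-1}$ samples. By (7) and Hölder's inequality,
$$\|\partial^\lambda f-A_rf\|_{L_q(U)}\le\sum_{\langle k\rangle>r}2^{-k\cdot\gamma}E_k\lesssim2^{-mr}r^{(\kappa-1)(1-1/\theta)}[f].$$
Take the largest $r$ with $C2^rr^{\kappa-1}\le n$. Then $r\asymp\log n$ and $2^{-r}\asymp n^{-1}(\log n)^{\kappa-1}$, which proves Theorem 1. ∎

## 3. Proof of Theorem 2

### 3.1. Sums of bumps

After a translation and dilation, assume $[0,1]^d\subset D$. For an integer $r\ge1$, to be chosen later, let
$$\Lambda=\{k\in\mathbb N_0^d:\ |k|=r,\ k_1\ge r/2,\ k_j=0\text{ for }j>\kappa\},\qquad M=\#\Lambda\asymp r^{\kappa-1}.$$
For $k\in\Lambda$, let $\mathcal R_k$ consist of the $2^r$ dyadic boxes $R=2^{-k}(\nu+(0,1)^d)$ in the unit cube. There are $N=2^rM$ boxes in all. For a function $u$, write $u_R(x)=u(2^kx-\nu)$.

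Fix $\zeta\in C_c^\infty(0,1)$ equal to $\frac12e^{t-1/2}$ near $t=1/2$. Put
$$\Phi=(\zeta')^{\otimes d},\qquad\psi=\partial^\lambda\Phi,\qquad H=(1_{(0,1/2)}-1_{(1/2,1)})^{\otimes d}.$$
Then $\int\psi H=\prod_j2\zeta^{(\lambda_j)}(1/2)=1$, and
$$\int\psi_RH_{R'}=\int H_RH_{R'}=2^{-r}\delta_{RR'}.\tag{8}$$
To see this, note that distinct boxes of the same shape are disjoint. If the shapes differ, then $R$ is shorter than $R'$ in some direction, since their volumes are equal. In that variable, $H_{R'}$ is constant on the side of $R$, while $\psi_R$ and $H_R$ have integral zero.

For $a=(a_R)\in\mathbb R^N$ define
$$f_a=\sum_{k\in\Lambda}2^{-k\cdot\lambda}\sum_{R\in\mathcal R_k}a_R\Phi_R,\qquad g_a=\partial^\lambda f_a=\sum_Ra_R\psi_R,$$
$$\beta_k(a)=\Big(2^{-r}\sum_{R\in\mathcal R_k}|a_R|^p\Big)^{1/p},\qquad\|a\|_*=\|(\beta_k(a))_{k\in\Lambda}\|_{\ell_\theta}.$$
Let $\bar m=m+(1/p-1/q)_+$, so that $k\cdot(\alpha-\lambda)=r\bar m$ for $k\in\Lambda$. We claim that
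$$\|f_a\|_p+[f_a]\lesssim2^{r\bar m}\|a\|_*.\tag{9}$$

The derivative of order $\nu\le(l_1,\dots,l_d)$ of the $k$-th summand of $f_a$ has $L_p$ norm at most $C2^{k\cdot(\nu-\lambda)}\beta_k(a)$. Use the inequality $\|\Delta_h^lg\|_p\le\min(2^l\|g\|_p,|h|^l\|g^{(l)}\|_p)$ in each variable of $J$. This gives
$$\Omega_J(f_a,t)\prod_{j\in J}t_j^{-\alpha_j}\lesssim2^{r\bar m}\sum_k\beta_k(a)\,w_k(t),$$
where
$$w_k(t)=\prod_{j\in J}\min\{(2^{k_j}t_j)^{-\alpha_j},(2^{k_j}t_j)^{l_j-\alpha_j}\}\prod_{j\notin J}2^{-k_j\alpha_j}.$$
For $J=\emptyset$ the left side is read as $\|f_a\|_p$. Since $0<\alpha_j<l_j$, we have $\sum_kw_k(t)\lesssim1$ and $\int w_k\prod_{j\in J}dt_j/t_j\lesssim1$. The first bound gives (9) for $\theta=\infty$. For $\theta<\infty$ it gives $(\sum\beta_kw_k)^\theta\lesssim\sum\beta_k^\theta w_k$ by Hölder's inequality, and integration gives (9).

### 3.2. Cases (a) and (b)

Take the least $r$ with $N\ge2n$. Then $M\asymp(\log n)^{\kappa-1}$ and $2^{-r}\asymp M/n$. Let $\Pi$ be the orthogonal projection of $\mathbb R^N$ onto the subspace of those $a$ for which $f_a$ vanishes at the $n$ given points. Then
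$$\operatorname{tr}\Pi\ge N-n\ge N/2.$$

**Case (a).** Let $Z$ be a standard Gaussian vector in $\mathbb R^N$, and put $a=\Pi Z$. For each $x$, the variable $g_a(x)$ is a centred Gaussian with variance
$$V(x)\le\sum_R\psi_R(x)^2\lesssim M.$$
By (8) and Bessel's inequality,
$$\int V=\mathbb E\|g_a\|_2^2\ge2^{-r}\,\mathbb E\sum_Ra_R^2=2^{-r}\operatorname{tr}\Pi\ge M/2.$$
Since $g_a$ is supported in the unit cube,
$$\mathbb E\|g_a\|_q\ge\mathbb E\|g_a\|_1=\sqrt{2/\pi}\int\sqrt V\gtrsim M^{-1/2}\int V\gtrsim M^{1/2}.$$

Next, $\Pi Z$ is the average of $Z$ and $(2\Pi-\mathrm{Id})Z$, which have the same law. So $\mathbb E\|a\|_*\le\mathbb E\|Z\|_*$. Each $\beta_k(Z)^p$ has mean $O(1)$ and variance $O(2^{-r})$. Bounding the largest deviation from the mean by the $\ell_2$ norm of all the deviations gives
$$\mathbb E\max_k\beta_k(Z)^p\lesssim1+(M2^{-r})^{1/2}\lesssim1.$$
Hence $\mathbb E\|a\|_*\lesssim M^{1/\theta}$.

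Comparing the two expectations, some nonzero $a$ in the range of $\Pi$ satisfies $\|g_a\|_q\gtrsim M^{1/2-1/\theta}\|a\|_*$. Here $\bar m=m$, so (9) gives
$$\frac{\|\partial^\lambda f_a\|_q}{\|f_a\|_p+[f_a]}\gtrsim2^{-rm}M^{1/2-1/\theta}\asymp n^{-m}M^{m+1/2-1/\theta}.$$

**Case (b).** Some diagonal entry $\Pi_{RR}$ is at least $1/2$. Let $a$ be the corresponding column of $\Pi$, so that $a_R\ge1/2$ and $\|a\|_{\ell_2}\le1$. Testing $g_a$ against $H_R$ and using (8) gives $\|g_a\|_q\ge\frac12\,2^{-r/q}$. Since $p\ge2$,
$$\|a\|_*\le2^{-r/p}M^{(1/\theta-1/2)_+}.$$
By (9), the same ratio is at least a constant times
$$2^{-rm}M^{-(1/\theta-1/2)_+}\asymp n^{-m}M^{m-(1/\theta-1/2)_+}.$$

### 3.3. Case (c)

Take the least $r$ with $2^r>n+M2^{r/2}$. Then $2^r\asymp n$ and $M\asymp(\log n)^{\kappa-1}$.

Because $k_1\ge r/2$ for all $k\in\Lambda$, each box meets at most $2^{r/2}$ boxes of any given shape. We can therefore choose, one after another, $M$ pairwise disjoint boxes, one of each shape, that contain none of the given points.

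Let $a$ be the indicator of $M'$ of these boxes. Then $f_a$ vanishes at the given points, and
$$\|g_a\|_q=(M'2^{-r})^{1/q}\|\psi\|_q,\qquad\|a\|_*=2^{-r/p}(M')^{1/\theta}.$$
By (9), the ratio is at least a constant times $n^{-m}(M')^{1/q-1/\theta}$. Take $M'=M$ if $q<\theta$, and $M'=1$ otherwise. This proves Theorem 2. ∎
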